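\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\newtheorem*{queM}{Question~M}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Cl{{\rm Cl}}
\def\rk{{\rm rk}_2\,}
\def\strt{\vrule height30pt depth24pt width0pt}

\title{Class field towers with few ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An imaginary quadratic field with six or more ramified primes has an infinite Hilbert class field tower. We prove that five ramified primes are enough as soon as two of them exceed $20563$. In particular, the tower is infinite for almost all imaginary quadratic fields with five ramified primes. This settles the density form of Martinet's problem for Hilbert class field towers. Finitely many one-parameter families of fields remain undecided.

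We also show that the tower is infinite for at least $15/16$ of the imaginary quadratic fields with four ramified primes and for at least $3/8$ of those with three.
\end{abstract}

\section{Introduction}

In what follows $K$ is an imaginary quadratic field, $D$ is its discriminant and $t$ is the number of primes ramified in $K$. For a number field $F$, we write $\Cl(F)$ for its class group and $F^{(1)}$ for its Hilbert class field, and we put $F^{(n+1)}=(F^{(n)})^{(1)}$. The sequence
$$
F\subseteq F^{(1)}\subseteq F^{(2)}\subseteq\dots
$$
is the {\it class field tower} of $F$. It is called {\it finite} if it stabilizes. Using Hilbert $2$-class fields instead, one gets the {\it $2$-tower} of $F$.

The discriminant factors uniquely as $D=d_1\cdots d_t$, where the {\it prime discriminants} $d_i$ are pairwise coprime and each of them is $-4$, $8$, $-8$ or $(-1)^{(p-1)/2}p$ for an odd prime $p$. Let $p_i$ be the prime dividing $d_i$. We call an index $i$ {\it positive} or {\it negative} according to the sign of $d_i$. Since $D<0$, the number of negative indices is odd. Note that $-4$ is among the $d_i$ precisely when $D\equiv4\pmod 8$. For $i\neq j$, define $r_{i,j}\in\F_2$ by
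$$
r_{i,j}=\left\{\begin{array}{ll}0&\text{if $p_j$ splits in $\Q(\sqrt{d_i})$;}\\ 1&\text{if $p_j$ is inert in $\Q(\sqrt{d_i})$.}\end{array}\right.
$$
These are the off-diagonal entries of the {\it R\'edei matrix} of $K$. In this notation the quadratic reciprocity law and its supplements read as follows.

\begin{lemma}\label{rec} Let $i\neq j$.
\begin{itemize}\itemsep=-2pt
\item[\rm (R1)] Assume that $d_i\neq-4$ and $d_j\neq-4$. Then $r_{i,j}\neq r_{j,i}$ if both $i$ and $j$ are negative, and $r_{i,j}=r_{j,i}$ otherwise.
\item[\rm (R2)] Assume that $d_i=-4$. Then $r_{i,j}=1$ if and only if $j$ is negative.
\end{itemize}
\end{lemma}

Golod and Shafarevich \cite{GS} proved that the $2$-tower of $K$ is infinite when $t$ is large enough. The form of their inequality due to Gasch\"utz and Vinberg (see \cite{Roq}) shows that $t\geq 6$ suffices. In 1978 Martinet \cite{Mar} asked whether the $2$-tower is also infinite when $t=5$. Hajir \cite{Haj} confirmed this when $\Cl(K)$ has $4$-rank at least $3$, and Mouhib \cite{Mou} confirmed it when there is only one negative index. Benjamin \cite{Ben1,Ben2}, Sueyoshi \cite{Sue} and Wang \cite{Wang} dealt with many R\'edei matrices one at a time; an account of this work is given in \cite{Wang}. Several matrices of small $4$-rank are left over, and each of them accounts for a positive proportion of the fields with $t=5$. We are concerned with the same problem for the class field tower itself, where a positive answer is a weaker statement.

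\begin{queM} Is the class field tower of every imaginary quadratic field with five ramified primes infinite?
\end{queM}

Our main result answers this question affirmatively outside finitely many one-parameter families. We call a prime {\it large} if it exceeds $20563$, and we call an index $i$ {\it large} if $p_i$ is large. The exceptional cases are listed in tables. The second column gives the signs of $d_1,\dots,d_t$ and the third gives the matrix $(r_{i,j})$, with $i$ numbering the rows.

\begin{theorem}\label{main5} Let $K$ be an imaginary quadratic field with five ramified primes. If at least two of these primes are large, then the class field tower of $K$ is infinite.

If exactly one of them is large and $D\not\equiv4\pmod 8$, then the tower is infinite unless, after renumbering, the large prime is $p_5$ and $K$ matches a row of the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
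\hline
&{\rm Signs}&{\rm R\'edei matrix}\\ \hline
{\rm M1}\strt&$(-,-,-,+,+)$&$\left(\begin{smallmatrix}*&1&1&1&0\\ 0&*&1&1&1\\ 0&0&*&1&0\\ 1&1&1&*&1\\ 0&1&0&1&*\end{smallmatrix}\right)$\\ \hline
{\rm M2}\strt&$(-,-,-,+,+)$&$\left(\begin{smallmatrix}*&1&1&1&1\\ 0&*&1&1&0\\ 0&0&*&1&1\\ 1&1&1&*&1\\ 1&0&1&1&*\end{smallmatrix}\right)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

For instance, only finitely many fields with five negative prime discriminants, none of which is $-4$, can have a finite tower. The method also reaches below Martinet's bound.

\begin{theorem}\label{main34} Let $K$ be an imaginary quadratic field all of whose ramified primes are large. If $t=4$, then the class field tower of $K$ is infinite unless, after renumbering, $K$ matches a row of the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
&{\rm Signs}&{\rm R\'edei matrix}\\ \hline
{\rm M3}\strt&$(-,+,+,+)$&$\left(\begin{smallmatrix}*&1&0&0\\ 1&*&1&0\\ 0&1&*&0\\ 0&0&0&*\end{smallmatrix}\right)$\\ \hline
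{\rm M4}\strt&$(-,-,-,+)$&$\left(\begin{smallmatrix}*&1&0&0\\ 0&*&1&0\\ 1&0&*&0\\ 0&0&0&*\end{smallmatrix}\right)$\\ \hline
\end{tabular}
\end{center}
If $t=3$, then the tower is infinite provided there is a negative index $i$ with $r_{i,j}=1$ for both $j\neq i$.
\end{theorem}

Let $N_t(X)$ be the number of imaginary quadratic fields with $t$ ramified primes and $|D|\leq X$, and let $E_t(X)$ be the number of those among them whose class field tower is finite. For fixed $t$, the order of magnitude of $N_t(X)$ is $X(\log\log X)^{t-1}/\log X$.

\begin{theorem}\label{count} As $X\to\infty$,
\begin{align*}
E_5(X)&=O(X/\log X)=o(N_5(X)),\\
E_4(X)&\leq\bigl(\tfrac1{16}+o(1)\bigr)N_4(X),\\
E_3(X)&\leq\bigl(\tfrac58+o(1)\bigr)N_3(X).
\end{align*}
The total number of imaginary quadratic fields with $|D|\leq X$ and finite class field tower is at most
$$
\Bigl(\frac1{192}+o(1)\Bigr)\frac{X(\log\log X)^3}{\log X}.
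$$
\end{theorem}

We know of no earlier proof that $E_5(X)=o(N_5(X))$, nor that a positive proportion of the fields with $t=3$ have an infinite tower. The results quoted above bound the total in Theorem~\ref{count} only by a multiple of $X(\log\log X)^4/\log X$.

\begin{remark}\label{short} Theorem~\ref{main5} falls short of a complete answer to Question~M. It leaves undecided finitely many fields, together with finitely many families in which four ramified primes are fixed and the fifth varies. It also makes no claim about the $2$-tower of $K$. What we prove infinite is the $2$-tower of a subfield of $K^{(2)}$.
\end{remark}

\begin{remark}\label{credit} The individual tests that we use are known. Applying the Golod--Shafarevich inequality to an unramified extension of $K$ goes back to Martinet \cite{Mar}, and small subfields of the genus field are used in this way in \cite{Haj,Mou,Ben1,Ben2,Sue}. The use of inert primes, which split completely in the class field of a quadratic field, is due to Schmithals \cite{Schm} and Schoof \cite{Sch}. In a side remark in Section~3 of the arXiv version of \cite{Wang}, Wang suggested that taking full Hilbert class fields, as Schoof does, might lead to uniform results.

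Our contribution is to carry this out and to show that the two kinds of test complement each other. If the R\'edei matrix has many zeros, then a small subfield of the genus field does the job. If it has many ones, then two ramified primes are inert in some imaginary quadratic subfield of the genus field. The class number of this subfield is automatically big when its discriminant involves a large prime.
\end{remark}

Section~2 collects the published results that we need. In Section~3 we derive the two tests. Theorems~\ref{main5}, \ref{main34} and~\ref{count} are proved in Sections~4, 5 and~6 respectively. Section~7 discusses the limits of the method and lists some questions.

\section{General background}

\subsection{Towers and the Golod--Shafarevich inequality}

For a number field $F$, let $u(F)$ be the number of its archimedean places and let $\rk F$ be the $2$-rank of $\Cl(F)$. By Dirichlet's theorem, $u(F)$ is the $2$-rank of the unit group of $F$.

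\begin{lemma}\label{sub} If $L\subseteq K^{(n)}$ for some $n$ and the $2$-tower of $L$ is infinite, then the class field tower of $K$ is infinite.
\end{lemma}

\begin{proof} If $L\subseteq M$, then $L^{(1)}M/M$ is abelian and unramified, so that $L^{(1)}\subseteq M^{(1)}$. By induction, the $m^{\rm th}$ field in the $2$-tower of $L$ lies in $K^{(n+m)}$ for every $m$.
\end{proof}

The next statement is the Golod--Shafarevich theorem in the Gasch\"utz--Vinberg form, see \cite{Roq}.

\begin{lemma}\label{gs} If $\rk L\geq 2+2\sqrt{u(L)+1}$, then the $2$-tower of $L$ is infinite.
\end{lemma}

We combine it with the following consequence of the ambiguous class number formula, see \cite{Jeh} or \cite[Corollary~2.2]{Wang}.

\begin{lemma}\label{genus} Let $L/F$ be a quadratic extension of number fields, in which exactly $\rho$ places of $F$, finite or infinite, ramify. Then $\rk L\geq\rho-1-u(F)$.
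\end{lemma}

Recall also that the genus field $\Q(\sqrt{d_1},\dots,\sqrt{d_t})$ is contained in $K^{(1)}$ and that $\rk K=t-1$. Since $5>2+2\sqrt2$, Lemma~\ref{gs} gives $E_t(X)=0$ for $t\geq6$.

\subsection{Class numbers and Legendre symbols}

Our definition of a large prime comes from the determination by Watkins \cite{Wat} of the imaginary quadratic fields of class number at most $100$. We need only the following part of it.

\begin{lemma}\label{wat} An imaginary quadratic field whose discriminant exceeds $20563$ in absolute value has class number at least $14$.
\end{lemma}

For $t\geq1$, put
$$
\Lambda_t(X)=\frac{X(\log\log X)^{t-1}}{(t-1)!\,\log X}.
$$
The first part of the next lemma is a theorem of Landau \cite[Theorem~437]{HW}. The second is due to Gerth \cite[Section~2]{Ger}.

\begin{lemma}\label{gerth} Fix $t\geq1$. The number of squarefree integers in $[1,X]$ with $t$ prime factors is asymptotic to $\Lambda_t(X)$.

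Consider the products $p_1\cdots p_t\leq X$ of odd primes $p_1<\dots<p_t$ for which the residues of the $p_i$ modulo $4$ and the Legendre symbols $\bigl(\frac{p_i}{p_j}\bigr)$ with $i<j$ take prescribed values. For each choice of these values, the number of such products is asymptotic to $2^{-t(t+1)/2}\Lambda_t(X)$.
\end{lemma}

\section{General results on class field towers}

Both of our tests are instances of the following standard criterion, see \cite{Mar,Schm,Sch}.

\begin{lemma}\label{crit} Let $F\subseteq K^{(n)}$ be a number field of degree $m$. Let $s$ be the number of prime ideals of $F$ lying over those $p_j$ which are unramified in $F$. The class field tower of $K$ is infinite in each of the following cases:
\begin{itemize}\itemsep=-2pt
\item[\rm (1)] $F$ is totally real and $s\geq 3+2\sqrt{m+1}$;
\item[\rm (2)] $F$ is totally complex and $s\geq 3+\frac m2+2\sqrt{m+1}$.
\end{itemize}
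\end{lemma}

\begin{proof} Let $L=FK\subseteq K^{(n)}$. If $p_j$ is unramified in $F$, then every prime of $F$ over $p_j$ ramifies in $L$, because $p_j$ ramifies in $K$. As $s>0$, it follows that $[L:F]=2$. The field $L$ is totally complex of degree $2m$, so $u(L)=m$.

In case (1) the $m$ real places of $F$ also ramify in $L$, and $u(F)=m$. Lemma~\ref{genus} gives $\rk L\geq s-1$. In case (2) we have $u(F)=\frac m2$, and Lemma~\ref{genus} gives $\rk L\geq s-1-\frac m2$. Either way $\rk L\geq2+2\sqrt{m+1}$, and Lemmas~\ref{gs} and~\ref{sub} apply.
\end{proof}

\subsection{Split primes}

For subfields $F$ of the genus field of degree $2$ or $4$, the hypothesis of Lemma~\ref{crit} takes the following form:
\begin{equation}\label{small}
\begin{array}{l|c|c}
&m=2&m=4\\ \hline
\text{$F$ real}&s\geq7&s\geq 8\\
\text{$F$ complex}&s\geq 8&s\geq10
\end{array}
\end{equation}
When computing $s$, we use the fact that a prime unramified in a biquadratic field has either four or two primes over it. The first case occurs exactly when the prime splits in two of the quadratic subfields.

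\subsection{Inert primes}

For a non-empty set $S\subseteq\{1,\dots,t\}$ and $j\notin S$, put
$$
d_S=\prod_{i\in S}d_i,\qquad k_S=\Q(\sqrt{d_S}),\qquad r_{S,j}=\sum_{i\in S}r_{i,j}\in\F_2.
$$
Then $d_S$ is the discriminant of $k_S$. By multiplicativity of the Kronecker symbol, $p_j$ is inert in $k_S$ if and only if $r_{S,j}=1$. We say that $S$ is {\it good} if
$$
\text{$d_S<0$ \ and \ $r_{S,j}=1$ for at least two indices $j\notin S$.}
$$

\begin{lemma}\label{good} If a good set contains a large index, then the class field tower of $K$ is infinite.
\end{lemma}

\begin{proof} Let $S$ be such a set and let $h$ be the class number of the imaginary quadratic field $k_S$. Since $|d_S|>20563$, Lemma~\ref{wat} yields $h\geq14$. Let $F=k_S^{(1)}$. This is a totally complex field of degree $2h$, and $F\subseteq K^{(2)}$ because $k_S\subseteq K^{(1)}$.

If $j\notin S$, then $p_j$ is unramified in $F$. If in addition $r_{S,j}=1$, then $p_j$ generates a principal prime ideal of $k_S$. This ideal splits completely in $F$, giving $h$ primes. Hence $s\geq2h$ in the notation of Lemma~\ref{crit}, and it suffices to check that
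$$
2h\geq 3+h+2\sqrt{2h+1}.
$$
For $h\geq3$ this is equivalent to $h^2-14h+5\geq0$, which holds when $h\geq14$.
\end{proof}

\section{Fields with five ramified primes}

In this section we assume that $t=5$ and that the class field tower of $K$ is {\bf finite}. We write $i\to j$ if $r_{i,j}=1$. By (R1), the arrows between three negative indices with $d_i\neq-4$ form a tournament: every pair is joined by exactly one arrow.

\begin{lemma}\label{rules} The following statements hold.
\begin{itemize}\itemsep=-2pt
\item[\rm (F1)] No good set contains a large index.
\item[\rm (F2)] If $i$ is negative, then $i\to j$ for at least one $j$.
\item[\rm (F3)] If $i$ is positive, then $i\to j$ for at least two $j$.
\item[\rm (F4)] If $i$ is negative and $j\neq i$, then $r_{i,l}=r_{j,l}=0$ for at most one $l\notin\{i,j\}$.
\item[\rm (F5)] If $i\neq j$ are positive, then there is no $l\notin\{i,j\}$ with $r_{i,l}=r_{j,l}=0$.
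\item[\rm (F6)] If $a,b,c$ are distinct negative indices, then $r_{a,l}=r_{b,l}=r_{c,l}$ for at most one $l\notin\{a,b,c\}$.
\end{itemize}
\end{lemma}

\begin{proof} (F1) is Lemma~\ref{good}. If one of the other statements fails, then the corresponding field $F$ below meets the bound in (\ref{small}), which contradicts the finiteness of the tower.
$$
\begin{array}{l|l|l|l}
&F&\text{type}&s\\ \hline
\text{(F2)}&\Q(\sqrt{d_i})&\text{complex}&s=2+2+2+2\\
\text{(F3)}&\Q(\sqrt{d_i})&\text{real}&s\geq2+2+2+1\\
\text{(F4)}&\Q(\sqrt{d_i},\sqrt{d_j})&\text{complex}&s\geq4+4+2\\
\text{(F5)}&\Q(\sqrt{d_i},\sqrt{d_j})&\text{real}&s\geq4+2+2\\
\text{(F6)}&\Q(\sqrt{d_ad_b},\sqrt{d_bd_c})&\text{real}&s=4+4
\end{array}
$$
\end{proof}

We start with large negative indices.

\begin{lemma}\label{neg} Assume that some negative index is large. Then all five indices are negative, $D\equiv4\pmod 8$ and no other index is large.
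\end{lemma}

\begin{proof} Let the index $1$ be negative and large. In particular, $d_1\neq-4$. By (F1), the set $\{1\}$ is not good. Together with (F2), this shows that there is exactly one $j$ with $1\to j$. We may assume that $j=2$. Put $C=\{3,4,5\}$, so that $r_{1,c}=0$ for $c\in C$. Applying (F4) to the pair $1,2$, we get
\begin{equation}\label{two}
\text{$2\to c$ \ for at least two $c\in C$.}
\end{equation}
If the index $2$ were positive, then (\ref{two}) would make $\{1,2\}$ good, contrary to (F1). So $2$ is negative, and $C$ contains either two positive indices or none. If $x,y\in C$ are positive and distinct, then $r_{x,1}=r_{y,1}=0$ by (R1), which violates (F5). Thus all indices are negative.

Let $c\in C$. Since $r_{1,c}=0$, we have $c\to1$, by (R1) if $d_c\neq-4$ and by (R2) otherwise. Applying (F4) to the pair $1,c$, we also get
\begin{equation}\label{inC}
\text{$c\to c'$ \ for some $c'\in C\setminus\{c\}$.}
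\end{equation}
Hence $\{c\}$ is good. By (\ref{two}), so is $\{2\}$. According to (F1), none of the indices $2,3,4,5$ is large.

It remains to show that $-4$ is one of the prime discriminants. Suppose it is not. Then the arrows within $C$ form a tournament, which is a $3$-cycle by (\ref{inC}). Choose distinct $c,c'\in C$ with $r_{c,2}=r_{c',2}$, and let $c''$ be the third element of $C$. Exactly one of $c,c'$ sends an arrow to $c''$. Therefore $S=\{1,c,c'\}$ satisfies $d_S<0$ and
$$
r_{S,2}=1+r_{c,2}+r_{c',2}=1,\qquad r_{S,c''}=0+r_{c,c''}+r_{c',c''}=1.
$$
So $S$ is good, which contradicts (F1).
\end{proof}

The next lemma also follows from Mouhib's theorem \cite{Mou}. We give a direct proof, since it is short.

\begin{lemma}\label{one} If there is only one negative index, then no index is large.
\end{lemma}

\begin{proof} Let $5$ be the negative index. It is not large by Lemma~\ref{neg}, and $d_5\neq-4$ by (F2) and (R2). So the R\'edei matrix is symmetric by (R1). Call $i\neq j$ {\it partners} if $r_{i,j}=0$. By (F5), every index has at most one positive partner. Let $l\notin S$. If $|S|=3$, then $r_{S,l}=1$ exactly when $l$ has an even number of partners in $S$. If $|S|=2$, then $r_{S,l}=1$ exactly when $l$ has one partner in $S$. We shall find a good set containing the index $1$. By (F1) and symmetry, this proves the lemma.

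\medskip

{\bf Case~1:} \ the index $1$ has a positive partner, say $2$. Then neither $3$ nor $4$ is a partner of $1$ or $2$. If neither of them is a partner of $5$, then $\{1,2,5\}$ is good. Otherwise we may assume that $3$ is the partner of $5$. Then each of $2$ and $3$ has exactly one partner in $\{1,5\}$, and so $\{1,5\}$ is good.

\medskip

{\bf Case~2:} \ the index $1$ has no positive partner. Assume first that $5$ has no partner in $\{2,3,4\}$. At most one pair in $\{2,3,4\}$ consists of partners, so some $j\in\{2,3,4\}$ has no positive partner. Then $\{1,j,5\}$ is good.

Now assume that $5$ has a partner in $\{2,3,4\}$, say $2$. If $2$ has no positive partner, then $\{1,2,5\}$ is good. Otherwise we may assume that $2$ and $3$ are partners. Then $2$ has two partners in $\{1,3,5\}$ and $4$ has none, so $\{1,3,5\}$ is good.
\end{proof}

We are left with the case of three negative indices. In the next two lemmas $N$ is the set of negative indices, $x$ and $y$ are the two positive indices, and
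$$
N_x=\{v\in N:x\to v\},\qquad N_y=\{v\in N:y\to v\},\qquad e=r_{x,y}=r_{y,x}.
$$
Treating $e$ as the integer $0$ or $1$, we obtain from (F5) and (F3) that
\begin{equation}\label{cover}
N_x\cup N_y=N,\qquad |N_x|+e\geq2,\qquad |N_y|+e\geq2.
\end{equation}

\begin{lemma}\label{three} Assume that $|N|=3$, that $D\not\equiv4\pmod 8$ and that $x$ is large. Then the indices can be numbered in such a way that $x=5$ and $K$ matches {\rm (M1)} or {\rm (M2)}. Moreover, $y$ is not large.
\end{lemma}

\begin{proof} By (R1), the arrows within $N$ form a tournament, and all other arrows go both ways. For $v\in N$, the set $\{v,x\}$ is not good by (F1). This means that
\begin{equation}\label{dagger}
\begin{array}{c}
\text{for each $v\in N$, the inequality $r_{v,l}\neq r_{x,l}$ holds}\\
\text{for at most one $l\in(N\setminus\{v\})\cup\{y\}$.}
\end{array}
\end{equation}
By (\ref{cover}), $N_x$ is non-empty. Write $N=\{a,b,c\}$.

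\medskip

{\bf Case~1:} \ $N_x=N$. For distinct $v,l\in N$, the inequality $r_{v,l}\neq r_{x,l}$ says that $l\to v$. There are three arrows within $N$, so by (\ref{dagger}) each $v\in N$ receives exactly one of them. Then (\ref{dagger}) forces $r_{v,y}=e$ for all $v\in N$. Since also $r_{v,x}=1$ for all $v\in N$, this contradicts (F6).

\medskip

{\bf Case~2:} \ $N_x=\{a,b\}$, where we may assume that $a\to b$. We have $r_{b,a}=0\neq r_{x,a}$. So (\ref{dagger}) for $v=b$ gives $r_{b,c}=r_{x,c}=0$ and $r_{b,y}=e$. If $e=0$, then both $l=c$ and $l=y$ satisfy $r_{b,l}=r_{x,l}=0$, contrary to (F4). Hence $e=1$ and $b\in N_y$. By (\ref{cover}), $c\in N_y$ as well.

If $r_{a,c}=0$, then $S=\{a,x,y\}$ satisfies $r_{S,b}=1+1+1=1$ and $r_{S,c}=0+0+1=1$. This makes $S$ good, contrary to (F1). Thus $r_{a,c}=1\neq r_{x,c}$, and (\ref{dagger}) for $v=a$ gives $r_{a,y}=1$. We have shown that
$$
a\to c,\quad c\to b,\quad a\to b,\quad N_y=N,\quad e=1.
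$$
Renaming $(a,c,b,y,x)$ as $(1,2,3,4,5)$, we obtain (M2).

\medskip

{\bf Case~3:} \ $N_x=\{a\}$. By (\ref{cover}), $e=1$ and $b,c\in N_y$. Applying (F4) to the pair $a,x$, we see that $a\to b$ or $a\to c$. We may assume that $a\to b$. Then $r_{a,b}\neq r_{x,b}$, and (\ref{dagger}) for $v=a$ gives $r_{a,c}=0$ and $r_{a,y}=1$. Next, $r_{b,a}=0\neq r_{x,a}$, so (\ref{dagger}) for $v=b$ gives $r_{b,c}=0$. We have shown that
$$
c\to a,\quad a\to b,\quad c\to b,\quad N_y=N,\quad e=1.
$$
Renaming $(c,a,b,y,x)$ as $(1,2,3,4,5)$, we obtain (M1).

\medskip

In both (M1) and (M2), the set $S=\{3,4\}$ satisfies $d_S<0$ and $r_{S,1}=r_{S,2}=1$. So $S$ is good, and $y=4$ is not large by (F1).
\end{proof}

\begin{lemma}\label{minus4} Assume that $|N|=3$ and $D\equiv4\pmod 8$. Then $x$ and $y$ are not both large.
\end{lemma}

\begin{proof} Suppose that both are large, so that by (F1) no good set contains $x$ or $y$. Write $N=\{a,b,c\}$, where $d_c=-4$ and $a\to b$. By (R1) and (R2),
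$$
r_{b,a}=0,\qquad r_{c,a}=r_{c,b}=1,\qquad r_{c,x}=r_{c,y}=0.
$$

Assume first that $e=1$. The set $S=\{c,x\}$ satisfies $r_{S,y}=1$ and is not good. Hence $r_{S,a}=r_{S,b}=0$, that is, $a,b\in N_x$. In the same way $a,b\in N_y$. But then $S'=\{c,x,y\}$ satisfies $r_{S',a}=r_{S',b}=1$ and is good, a contradiction.

Now assume that $e=0$. By (\ref{cover}), each of $N_x$ and $N_y$ meets $\{a,b\}$, and together they cover $\{a,b\}$. Interchanging $x$ and $y$ if necessary, we may therefore assume that $a\in N_x$ and $b\in N_y$. By (R1), $r_{b,y}=1$. Then $S=\{b,x\}$ satisfies $r_{S,a}=0+1=1$ and $r_{S,y}=1+0=1$. So $S$ is good, which is again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main5}}

Assume that the tower of $K$ is finite and that some index is large. If a negative index is large, then by Lemma~\ref{neg} it is the only large index and $D\equiv4\pmod 8$. Otherwise all large indices are positive, and Lemma~\ref{one} shows that there are exactly three negative indices. By Lemmas~\ref{three} and~\ref{minus4}, only one index is large. If $D\not\equiv4\pmod 8$, then $K$ matches (M1) or (M2) by Lemma~\ref{three}. Both assertions of the theorem follow.

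\section{Fields with three or four ramified primes}

In this section all ramified primes are large, and the tower of $K$ is still assumed to be finite. In particular, no $d_i$ equals $-4$. By Lemma~\ref{good}, there are no good sets at all.

\begin{lemma}\label{four1} If $t=4$ and there is one negative index, then $K$ matches {\rm (M3)} after renumbering.
\end{lemma}

\begin{proof} Let $1$ be the negative index. The R\'edei matrix is symmetric, so we can view it as a graph in which $i$ and $j$ are adjacent when $r_{i,j}=1$. First note that
\begin{equation}\label{edge}
\begin{array}{c}
\text{if $i\neq j$ are positive, then some edge joins $\{i,j\}$}\\
\text{to one of the other two indices.}
\end{array}
\end{equation}
Indeed, otherwise the other two ramified primes split completely in the real field $\Q(\sqrt{d_i},\sqrt{d_j})$, and $s=8$ meets the bound in (\ref{small}).

Since $\{1\}$ is not good, the vertex $1$ has at most one neighbour. Suppose that it has none. No set $\{1,i\}$ is good, so every positive vertex has at most one neighbour. Then the graph has at most one edge. Taking a positive pair $\{i,j\}$ that contains this edge, if there is one, we contradict (\ref{edge}).

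Thus we may assume that $2$ is the only neighbour of $1$. Since $\{1,2\}$ is not good, $2$ is not adjacent to both $3$ and $4$, and we may assume that $r_{2,4}=0$. Then $S=\{1,4\}$ satisfies $r_{S,2}=1$. As $S$ is not good, $r_{4,3}=r_{S,3}=0$. Finally, (\ref{edge}) for the pair $\{3,4\}$ forces $r_{2,3}=1$. This is (M3).
\end{proof}

\begin{lemma}\label{four3} If $t=4$ and there are three negative indices, then $K$ matches {\rm (M4)} after renumbering.
\end{lemma}

\begin{proof} If $v$ is negative, then $\{v\}$ is not good, so $r_{v,j}=1$ for at most one $j$. The tournament on the negative indices already has three arrows. Hence each negative index sends exactly one arrow within the tournament and none to the positive index. So the tournament is a $3$-cycle, and (R1) gives the last row of (M4).
\end{proof}

\subsection{Proof of Theorem~\ref{main34}}

For $t=4$ the assertion follows from Lemmas~\ref{four1} and~\ref{four3}. For $t=3$ the hypothesis says that $\{i\}$ is good, and Lemma~\ref{good} applies.

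\section{Counting fields with finite towers}

By the {\it type} of a field with odd discriminant we mean its sequence of signs together with its R\'edei matrix, the primes being numbered in increasing order. There are $2^{t-1}$ sequences with an odd number of negative signs. By (R1), each of them is compatible with $2^{t(t-1)/2}$ matrices.

\begin{lemma}\label{types} Fix $t\geq2$. Then $N_t(X)\sim\frac12\Lambda_t(X)$. The fields having a ramified prime which is not large contribute $o(N_t(X))$ to this count. All types occur with the same asymptotic frequency.
\end{lemma}

\begin{proof} Suppose that some ramified prime is not large, and let $p_1$ be the smallest one. There are finitely many possibilities for $d_1$. The integer $|D/d_1|\leq X$ is odd and squarefree, has $t-1$ prime factors, and together with $d_1$ determines $K$. By Lemma~\ref{gerth}, the number of such fields is $O(\Lambda_{t-1}(X))=o(\Lambda_t(X))$. These fields include all those with even discriminant.

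For odd $D$, prescribing the type amounts to prescribing the residues of the $p_i$ modulo $4$ and the symbols $\bigl(\frac{p_i}{p_j}\bigr)$ with $i<j$. By Lemma~\ref{gerth}, each type contributes $(2^{-t(t+1)/2}+o(1))\Lambda_t(X)$ fields. Summing over the $2^{t-1+t(t-1)/2}$ types completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{count}}

Let $t=5$. If the tower is finite, then by Theorem~\ref{main5} at most one ramified prime is large. So either $D$ lies in a fixed finite set, or $|D|$ is the product of a prime and a member of a fixed finite set. Hence $E_5(X)=O(X/\log X)$, which is $o(N_5(X))$ by Lemma~\ref{types}.

For $t=3$ and $t=4$, Lemma~\ref{types} allows us to assume that all ramified primes are large. It remains to count the types not covered by Theorem~\ref{main34}.

Let $t=4$. There are $8\cdot64=512$ types. Each of the $4$ sign sequences with one negative entry admits $6$ renumberings of (M3). Each of the $4$ sequences with three negative entries admits $2$ renumberings of (M4). The proportion of exceptional types is therefore $(24+8)/512=1/16$.

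Let $t=3$. There are $4\cdot8=32$ types. For each of the $3$ sign sequences with one negative entry, Theorem~\ref{main34} applies to $2$ matrices. For the sequence with three negative entries, it applies to the $6$ tournaments that are not cycles. So it applies to $12$ types, and the proportion of the remaining ones is $5/8$.

Finally, $E_t(X)=0$ for $t\geq6$, while the fields with $t\leq3$ and the term $E_5(X)$ contribute $o(\Lambda_4(X))$. The total number of fields with finite tower is thus at most $\bigl(\frac1{16}\cdot\frac12+o(1)\bigr)\Lambda_4(X)$, which is the last estimate of the theorem.

\section{Concluding remarks}

\begin{remark} Theorems~\ref{main34} and~\ref{count} have no counterpart for $2$-towers when $t=3$. Suppose that there is one negative index and that both other ramified primes are inert in the corresponding quadratic field. Complete the R\'edei matrix by the diagonal entries that make its column sums zero. The result has rank $2$, so the $2$-class group of $K$ is $(\Z/2\Z)^2$ by the R\'edei--Reichardt theorem \cite{RR}. By a theorem of Taussky \cite{Tau}, the $2$-tower then stops after at most two steps. These fields make up $6$ of the $32$ types. Thus at least $3/16$ of the fields with $t=3$ have a finite $2$-tower and an infinite class field tower.
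\end{remark}

\begin{remark} The rows (M1) and (M2) mark a real limit of Lemma~\ref{good}. In either of them there are six sets $S$ with $5\in S$, $d_S<0$ and $|S|\leq 3$. One checks from the table that each has exactly one $j\notin S$ with $r_{S,j}=1$. A single inert prime provides $h$ ramified primes over $k_S^{(1)}$, while $u(k_S^{(1)})=h$. Its contribution to Lemma~\ref{genus} is therefore cancelled, however big $h$ is. Both rows occur for infinitely many fields: take $(d_1,d_2,d_3,d_4)=(-43,-7,-3,5)$ and choose $p_5$ by Dirichlet's theorem.
\end{remark}

\begin{question} Are there only finitely many imaginary quadratic fields with five ramified primes and finite class field tower?
\end{question}

\begin{remark} The method needs two ramified primes outside $S$, so it says nothing when $t\leq2$. It does not transfer to real quadratic fields either, since it relies on the class number of $k_S$ growing with the discriminant.
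\end{remark}

\begin{question} Is it true that $E_4(X)=o(N_4(X))$? Does a positive proportion of the imaginary quadratic fields with two ramified primes have an infinite class field tower?
\end{question}

\small

\begin{thebibliography}{99}

\itemsep=-2pt

\bibitem{Ben1}E.~Benjamin, {\it On imaginary quadratic number fields with $2$-class group of rank $4$ and infinite $2$-class field tower}, Pacific J. Math. {\bf 201} (2001), 257--266

\bibitem{Ben2}E.~Benjamin, {\it On a question of Martinet concerning the $2$-class field tower of imaginary quadratic number fields}, Ann. Sci. Math. Qu\'ebec {\bf 26} (2002), 1--13

\bibitem{Ger}F.~Gerth III, {\it The $4$-class ranks of quadratic fields}, Invent. Math. {\bf 77} (1984), 489--515

\bibitem{GS}E.~Golod and I.~Shafarevich, {\it On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 28} (1964), 261--272

\bibitem{Haj}F.~Hajir, {\it On a theorem of Koch}, Pacific J. Math. {\bf 176} (1996), 15--18; correction, {\bf 196} (2000), 507--508

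\bibitem{HW}G.~Hardy and E.~Wright, {\it An introduction to the theory of numbers}, 5th edition, Oxford University Press, 1979

\bibitem{Jeh}W.~Jehne, {\it On knots in algebraic number theory}, J. Reine Angew. Math. {\bf 311/312} (1979), 215--254

\bibitem{Mar}J.~Martinet, {\it Tours de corps de classes et estimations de discriminants}, Invent. Math. {\bf 44} (1978), 65--73

\bibitem{Mou}A.~Mouhib, {\it Infinite Hilbert $2$-class field tower of quadratic number fields}, Acta Arith. {\bf 145} (2010), 267--272

\bibitem{RR}L.~R\'edei and H.~Reichardt, {\it Die Anzahl der durch $4$ teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen Zahlk\"orpers}, J. Reine Angew. Math. {\bf 170} (1934), 69--74

\bibitem{Roq}P.~Roquette, {\it On class field towers}, in: Algebraic Number Theory (J.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 231--249

\bibitem{Schm}B.~Schmithals, {\it Konstruktion imagin\"arquadratischer K\"orper mit unendlichem Klassenk\"orperturm}, Arch. Math. (Basel) {\bf 34} (1980), 307--312

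\bibitem{Sch}R.~Schoof, {\it Infinite class field towers of quadratic fields}, J. Reine Angew. Math. {\bf 372} (1986), 209--220

\bibitem{Sue}Y.~Sueyoshi, {\it Infinite $2$-class field towers of some imaginary quadratic number fields}, Acta Arith. {\bf 113} (2004), 251--257

\bibitem{Tau}O.~Taussky, {\it A remark on the class field tower}, J. London Math. Soc. {\bf 12} (1937), 82--85

\bibitem{Wang}V.~Y.~Wang, {\it On Hilbert $2$-class fields and $2$-towers of imaginary quadratic number fields}, J. Number Theory {\bf 160} (2016), 492--515; longer version arXiv:1508.06552

\bibitem{Wat}M.~Watkins, {\it Class numbers of imaginary quadratic fields}, Math. Comp. {\bf 73} (2004), 907--938

\end{thebibliography}
\end{document}
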